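\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[1]{\langle #1\rangle}
\begin{document}
\title{Sharp size of the residue in the collision of a large\\ and a small solitary wave for the BBM equation}
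\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine the size of the residue left by the collision of two solitary waves of the BBM equation whose amplitude ratio is small, uniformly in the two speeds. If the small wave is much wider than the large one, we obtain exact asymptotics, with explicit constants, for the residue and for the changes of both speeds. This closes the gaps in the estimates of Martel, Merle and Mizumachi. If the widths are comparable, we show that the small wave is deformed at leading order, however small the amplitude ratio.

The proof combines an approximate solution of arbitrary order with weighted decay estimates which are uniform from the KdV limit to the limit of infinite speed.
\end{abstract}

\section{Introduction}
We study collisions of solitary waves for the Benjamin--Bona--Mahony equation (BBM)
\begin{equation}\label{bbm}
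(1-\pd_x^2)\pd_tu+\pd_x(u+u^2)=0,\qquad (t,x)\in\R\times\R .
\end{equation}
This model of long water waves \cite{BBM} has two limiting regimes. For small long waves it reduces to the KdV equation, whose solitons collide elastically. For very large waves the term $\pd_xu$ is negligible, and one finds the equal width equation. Our estimates hold uniformly up to both limits.

\subsection{Solitary waves of the BBM equation}
Equation \eqref{bbm} is globally well posed in $H^1$ and preserves
$$E(u)=\int\Big(\frac{u^2}2+\frac{u^3}3\Big),\qquad N(u)=\frac12\int(u^2+u_x^2).$$
For each $c>1$ it has the solitary wave, or soliton, $\varphi_c(x-ct)$, where
$$\varphi_c(x)=(c-1)Q\Big(\sqrt{\tfrac{c-1}c}\,x\Big),\qquad Q(x)=\tfrac32\sech^2\big(\tfrac x2\big),\qquad Q''=Q-Q^2.$$
Solitons are orbitally stable \cite{We} and asymptotically stable \cite{MW,Mi,Di,Ma}; see \cite{CDM} for recent work on more general nonlinearities. By El Dika and Martel \cite{DiMa}, for any $1<c_2<c_1$ there is exactly one $H^1$ solution $u$ of \eqref{bbm} with
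\begin{equation}\label{in}
\lim_{t\to-\infty}\|u(t)-\varphi_{c_1}(\cdot-c_1t)-\varphi_{c_2}(\cdot-c_2t)\|_{H^1}=0 .
\end{equation}
In the whole paper $u$ is this solution, and
$$\kappa_j=\sqrt{\frac{c_j-1}{c_j}},\qquad \la=\kappa_1^2,\qquad k=\frac{\kappa_2}{\kappa_1},\qquad r=\frac{c_2-1}{c_1-1}\le k^2 .$$
Thus $r$ is the ratio of the amplitudes, and the small soliton is $1/k$ times as wide as the large one.

\subsection{Statement of the problem and previous results}
The problem is to describe $u(t)$ as $t\to+\infty$. Simulations show two outgoing solitons and a small residue \cite{BPS}. Martel, Merle and Mizumachi \cite{MMM} confirmed this for fixed $c_1>1$ and $0<c_2-1<\epsilon_0(c_1)$. They proved that the outgoing speeds $c_j^+$ and the residue $w^+$ satisfy, for large $t$ and some $K=K(c_1)$,
\begin{equation}\label{old}
\begin{gathered}
\tfrac1K(c_2-1)^{\frac{11}2}\le c_1^+-c_1\le K(c_2-1)^{\frac92},\qquad
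\tfrac1K(c_2-1)^{5}\le c_2-c_2^+\le K(c_2-1)^{4},\\
\tfrac1K(c_2-1)^{\frac{11}4}\le\|\pd_xw^+(t)\|_{L^2}+\sqrt{c_2-1}\,\|w^+(t)\|_{L^2}\le K(c_2-1)^{\frac94}.
\end{gathered}
\end{equation}
Their method comes from the work of Martel and Merle \cite{MM1} on the quartic gKdV equation, where there is a similar gap between the exponents. It has also been applied to other nonlinearities \cite{Mu,WTZG}. Martel and Merle \cite{MM2} proved inelasticity for BBM solitons of nearly equal speeds, again with bounds which do not match. For the quartic gKdV equation, Liu and Yang \cite{LY} have recently excluded elastic collisions at all speeds; that result is qualitative. Near the KdV limit, formal and numerical studies \cite{Ko,Mar} predict changes of amplitude of fourth order.

We use one result of \cite{MMM}, which identifies the leading term of the defect. Set
\begin{align*}
P(\la)&=3375+3375\la-75(44-3\pi^2)\la^2-300(16-\pi^2)\la^3\\
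&\quad-5(207-14\pi^2)\la^4+5(45-4\pi^2)\la^5+\pi^2\la^6,\\
m(\la)&=15+10\la-\la^2,\qquad \Gamma(\la)=\frac{8P(\la)}{5m(\la)^3},\qquad d=\sqrt\la\,\Gamma(\la).
\end{align*}
The negative coefficients of $P$ add up to more than $-3375$, so $\Gamma>0$ on $[0,1]$.

\medskip\noindent\textbf{Leading term of the defect} (\cite{MMM}, Section 4, Step 2 of the proof of Theorem 1.1; the constant $D$ there is $-d/2$). \emph{Fix $c_1>1$ and let $c_2\to1$. There are $t_*$ with $\kappa_1(c_1-1)t_*=k^{-51/50}+O(1)$ and $y_j=c_jt_*+O(1)$ such that}
\begin{equation}\label{cite}
\|u(t_*)-\varphi_{c_1}(\cdot-y_1)-\varphi_{c_2}(\cdot-y_2)-d\,(\varphi_{c_2}^2)'(\cdot-y_2)\|_{H^1}=O\big((c_2-1)^{\frac52-\frac1{100}}\big).
\end{equation}

\subsection{Main results}
Our first result replaces each pair of inequalities in \eqref{old} by an asymptotic formula. Its hypothesis and its error terms are uniform in $c_1\in(1,\infty)$.

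\begin{theorem}\label{th1}
There are absolute constants $k_0,C>0$ with the following property. Let $1<c_2<c_1$ satisfy $k\le k_0$. Then there exist $c_1^+>c_2^+>1$ and $x_1^+,x_2^+\in\R$ such that
$$w^+(t,x)=u(t,x)-\sum_{j=1,2}\varphi_{c_j^+}(x-c_j^+t-x_j^+)$$
satisfies
\begin{equation}\label{t1}
\lim_{t\to+\infty}\|w^+(t)\|_{H^1(x>\frac12(1+c_2)t)}=0 .
\end{equation}
Write $X\simeq Y$ for $|X/Y-1|\le C\sqrt k$. Then
\begin{equation}\label{t2}
c_1^+-c_1\simeq\frac{144}{77}\,\frac{d^2\,(c_2-1)^{\frac{11}2}}{m(\la)\,c_1^{1/2}(c_1-1)^{3/2}},\qquad
c_2-c_2^+\simeq\frac{16}{315}\,d^2(c_2-1)^4,
\end{equation}
and for all large $t$,
\begin{equation}\label{t3}
\|w^+(t)\|_{L^2}^2\simeq\frac{16}{35}\,d^2(c_2-1)^{\frac92},\qquad
\|\pd_xw^+(t)\|_{L^2}^2\simeq\frac{256}{385}\,d^2(c_2-1)^{\frac{11}2}.
\end{equation}
\end{theorem}

The second result gives the sharp order of the defect under the sole assumption that the amplitude ratio is small. In particular, $c_2$ may be arbitrarily large.

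\begin{theorem}\label{th2}
There are absolute constants $r_0,C>0$ with the following property. Let $1<c_2<c_1$ satisfy $r\le r_0$. Then there exist $c_1^+$ and $x_1^+$ such that $v^+(t)=u(t)-\varphi_{c_1^+}(\cdot-c_1^+t-x_1^+)$ tends to $0$ in $H^1(x>\frac12(c_1+c_2)t)$ as $t\to+\infty$, and for all large $t$,
\begin{equation}\label{t4}
\frac1C\le\frac{c_1^+-c_1}{(c_1-1)\,r^3\kappa_1^3\kappa_2^5}\le C,\qquad
\frac1C\le\frac{\inf_{c>1,\,y\in\R}\|v^+(t)-\varphi_c(\cdot-y)\|_{H^1}}{\kappa_1\kappa_2^3\,\|\varphi_{c_2}\|_{H^1}}\le C .
\end{equation}
\end{theorem}

\begin{remark}
For fixed $c_1$, Theorem \ref{th1} applies as $c_2\to1$. The correct exponents in \eqref{old} are therefore $\frac{11}2$, $4$ and $\frac{11}4$. In addition, the outgoing trajectories are asymptotically straight lines. As $c_1\to1$ we have $d^2\sim\frac{64}{25}(c_1-1)$, so the relative changes of amplitude are of fourth order, in agreement with \cite{Ko,Mar}.
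\end{remark}

\begin{remark}
If $c_2$ is fixed and $c_1\to\infty$, then $r\to0$ but $\kappa_1\kappa_2^3$ does not tend to $0$. By \eqref{t4}, the wave left behind the large soliton stays at a distance comparable to $\|\varphi_{c_2}\|_{H^1}$ from every soliton. Thus a small amplitude ratio does not make the collision almost elastic for the small wave.
\end{remark}

\begin{remark}
Two questions are not answered here. We do not obtain the size of the residue for $r>r_0$. For $r\le r_0$ and $k>k_0$, we do not decide whether solitons emerge from $v^+$.
\end{remark}

The argument of \cite{MMM} stops at an error which is too large in $\dot H^1$, and it is not uniform in $c_1$. In Section \ref{s2} we construct an approximate solution which is pure at $-\infty$ and accurate to any order in $k$. It starts from an explicit function, so that all errors carry the factor $\la^2r$, which vanishes in both limits $c_1\to1$ and $c_1\to\infty$. Section \ref{s3} contains stability estimates which preserve this factor. They allow us to remove the large soliton, and then to follow the defect by the linearized KdV flow around the small one. The theorems are proved in Sections \ref{s4} and \ref{s5}. Two appendices contain identities and a resolvent estimate.

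We write $X\ls Y$ if $X\le CY$ with an absolute constant $C$, and $X\approx Y$ if $X\ls Y\ls X$. The $L^2$ scalar product is $\ip{\cdot,\cdot}$, and $t_-=\min(t,0)$, $t_+=\max(t,0)$.

\section{Construction of an approximate 2-soliton solution}\label{s2}
\subsection{Reduction of the problem}
As in \cite{MMM}, let $x'=\kappa_1(x-c_1t)$, $t'=\kappa_1(c_1-1)t$ and $u=(c_1-1)z(t',x')$. We drop the primes. Then
$$S(z):=J\pd_tz+\pd_x(z_{xx}-z+z^2)=0,\qquad J=1-\la\pd_x^2 .$$
The soliton of speed $1+p(c_1-1)$ becomes $Q_p(x-(p-1)t)$, where
$$Q_p(x)=pQ\Big(\sqrt{\tfrac p{1-\la+\la p}}\,x\Big),\qquad \Lambda_p=\pd_pQ_p,\qquad\Lambda=\Lambda_1=Q+\tfrac{1-\la}2xQ'.$$
We take $(\la,k)$ as independent parameters and set
$$\theta=\frac{1-\la}{1-\la k^2},\qquad \mu=1-r,\qquad \nu=\la^2r,\qquad s=k(x+\mu t).$$
Then $r=\theta k^2$ and $\theta+\la\mu=1$, and the incoming solitons are $Q(x)$ and $rQ(s)$. From now on $r$ is small. The invariants are
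$$\cN(z)=\frac12\int(z^2+\la z_x^2),\qquad \cH(z)=\int\Big(\frac{1-\la}2z_x^2-\frac{z^3}3\Big).$$
We have $S(z)=Jz_t-\pd_x(\cH+\cN)'(z)$, and $Q_p$ is a critical point of $\cH+p\cN$.

The operator $L=-\pd_x^2+1-2Q$ has one negative eigenvalue, and its kernel is spanned by $Q'$. Its inverse on $\{Q'\}^\perp$ preserves decay of order $e^{-\gamma|x|}$, $0<\gamma<1$. Also $L\Lambda=-JQ$ and $\ip{\Lambda,JQ}=\frac3{10}m(\la)>0$. By the classical argument \cite{We} and compactness in $\la\in[0,1]$,
\begin{equation}\label{coer}
\|f\|_{H^1}^2\ls\ip{Lf,f}+C\ip{f,JQ}^2+C\ip{f,JQ'}^2 .
\end{equation}

\subsection{An explicit first approximation}
Let $\chi(x)=(1+e^x)^{-1}$, $D=\pd_x-\la\pd_t$, and
$$U=6\,\pd_xD\log\tau,\qquad \tau=1+e^{-x}+e^s+e^{\ell+s-x},$$
where
$$\ell=\log\frac{(1+k\theta)(2+\theta+k(1+2\theta))}{(1-k\theta)(2+\theta-k(1+2\theta))}\quad\text{if }\la\le\tfrac12,\qquad\ell=0\quad\text{if }\la>\tfrac12 .$$
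For $\la>\frac12$, $U=Q(x)+rQ(s)$. For $\la\le\frac12$ we have $\theta\ge\frac12$, so $k$ is small, and $U$ is the 2-soliton of the modified equation of Gibbon, Eilbeck and Dodd \cite{GED}. Set
$$R=rQ(s+\ell),\qquad I=U-Q(x-\ell)-R .$$

\begin{lemma}\label{lU}
The following bounds hold, and remain valid after differentiation in $x$:
$$|S(U)|\ls\nu e^{-|x|-|s|},\qquad |U-Q(x)-rQ(s)|\ls\ell\chi(x)\chi(-s),\qquad |I|\ls\ell\chi(-x)\chi(s).$$
\end{lemma}
\begin{proof}
If $\la>\frac12$, then $S(U)=2r\pd_x(Q(x)Q(s))$ and the lemma is clear. Let $\la\le\frac12$ and $q=\log\tau$. Write $\tau=\sum_ie^{\eta_i}$ and
$\Pi(\xi,\omega)=(\omega-\xi)(\xi-\la\omega)+\xi^2(\xi-\la\omega)^2$. Hirota's bilinear identity reads
$$(\pd_t-\pd_x)Dq+\pd_x^2D^2q+2q_{xx}D^2q+4(\pd_xDq)^2=\frac1{2\tau^2}\sum_{i,j}\Pi\big(\nabla_{x,t}(\eta_i-\eta_j)\big)e^{\eta_i+\eta_j}.$$
The polynomial $\Pi$ is even, it vanishes at $(0,0)$, $(1,0)$ and $(k,k\mu)$, and
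$$\Pi(k\pm1,k\mu)=k(k\theta\pm1)\big(2+\theta\pm k(1+2\theta)\big).$$
By the choice of $\ell$, the sum is zero. Since $S(z)=(\pd_t-\pd_x)z+\pd_x^2Dz+\pd_x(z^2)$, we obtain
\begin{equation}\label{SU}
S(U)=12\,\pd_x\big((\pd_xDq)^2-q_{xx}D^2q\big)=12\la^2\pd_x(q_{xt}^2-q_{xx}q_{tt}).
\end{equation}
In the variables $(x,s)$ the last bracket is $k^2\mu^2(q_{xs}^2-q_{xx}q_{ss})$. With $X_1=\chi(x)$ and $X_2=\chi(-s)$,
$$q=\log(1+e^{-x})+\log(1+e^s)+\log\big(1+(e^\ell-1)X_1X_2\big).$$
So this bracket, $U$ and $I$ are smooth functions of $(X_1,X_2)\in[0,1]^2$ and of the parameters. The bracket vanishes on the boundary of the square. On the sides $X_1=0$, $X_1=1$, $X_2=0$, $X_2=1$, the function $U$ equals $rQ(s)$, $R$, $Q(x)$, $Q(x-\ell)$ respectively. For $\ell=0$ it equals $Q(x)+rQ(s)$. The three bounds follow.
\end{proof}

\subsection{Existence of the approximate 2-soliton solution}
In the following classes, functions depend on $\la\in(0,1)$, and smoothly on small $k\ge0$. The bounds are required for all derivatives, including those in $k$, uniformly in $(\la,k)$.
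\begin{itemize}
\item $\cY$ is the set of functions $g(s)$ which are $O(e^{-\gamma|s|})$ for all $\gamma<\frac12$, and $\cB=\{\int_{-\infty}^sg:g\in\cY\}$.
\item $\cZ$ is the set of functions $f(y,s)$ which are $O(e^{-\gamma(|y|+|s|)})$ for all $\gamma<\frac12$.
\item $\cP$ is the set of polynomials $g(Y,s)$ in $Y$ with coefficients in $\cY$.
\item $\cC_j=\{f(y,s)+k^j\chi(y)g(k^2y,s):f\in\cZ,\ g\in\cP\}$.
\end{itemize}

\begin{proposition}\label{pV}
For $k$ small, there exist a smooth function $V(t,x)$ and $g\in\cP$ such that, for $t\le k^{-3/2}$,
\begin{gather}
\|S(V)\|_{H^1}\ls\nu k^{15}e^{kt_-/4},\qquad\|V-U\|_{H^1}\ls\nu k^{-3/2}e^{kt_-/4},\label{V1}\\
\|\pd_tV\|_{H^2}\ls k^2,\qquad\inf_{|y_0|\le1}\|V-Q(\cdot-y_0)\|_{H^3}\ls k^{3/2},\label{V2}\\
\|V-U-\nu k\,g(k^2t,s)\|_{H^1(x<-t/4)}\ls\nu k^{12}\quad\text{if }t\ge k^{-1}.\label{V3}
\end{gather}
The function $U$ also satisfies \eqref{V2}.
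\end{proposition}
\begin{proof}
We use the variables of \cite{MM1,MMM}, but we let the speed of the large soliton vary and we allow tails only on its left. For $\beta\in k^2\cB$ and $w\in k^2\cC_0$, set
\begin{equation}\label{ans}
V=Q^{\beta(s)}(y)+rQ(s)+w(y,s),\qquad y=x-\alpha(s),\qquad\alpha(s)=\frac1k\int_{-\infty}^s\beta,
\end{equation}
where $Q^\beta(y)=Q_{1+\mu\beta/(1-\beta)}\big(y/(1-\beta)\big)$. In the variables $(y,s)$,
$$\pd_x=(1-\beta)\pd_y+k\pd_s,\qquad\pd_t=\mu(\pd_x-\pd_y),$$
and therefore
\begin{equation}\label{SV}
\begin{split}
S(V)={}&S(Q^\beta)+2r\pd_x\big(Q^\beta Q(s)\big)-\mu\pd_yw-r\pd_xw+\pd_x^2(\theta\pd_x+\la\mu\pd_y)w\\
&+\pd_x\big(2Q^\beta w+2rQ(s)w+w^2\big).
\end{split}
\end{equation}
Each class $\cC_j$ is stable under multiplication by $\cC_0$ and by $\cB$, and
\begin{equation}\label{rules}
k\cC_j\subset\cC_{j+1}\subset\cC_j,\quad\pd_y\cC_j\subset\cC_{j+2},\quad\pd_x\cC_j\subset\cC_{j+1},\quad(\pd_x-\pd_y)\cC_j\subset k\cC_j .
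\end{equation}

\emph{Step 1. Effect of a correction.} When $\beta$ is constant, $Q^\beta(y)$ is an exact soliton. Hence every term of $S(Q^\beta)$ contains a derivative of $\beta$, and each such derivative comes with a factor $k$. At $k=0$ we have $\pd_\beta Q^\beta|_{\beta=0}=\Theta:=Q+\frac{3-\la}2yQ'$. At $\beta=k=0$, the coefficients of $k\beta'$ in $\pd_x^3Q^\beta$, $\pd_t\pd_x^2Q^\beta$ and $(\pd_t-\pd_x)Q^\beta$ are $3\Theta''-3Q''$, $\Theta''-2Q''$ and $0$. So its coefficient in $S(Q^\beta)$ is
$$G=(3-\la)\Theta''+2Q\Theta+(2\la-3)Q'',\qquad\text{and}\quad\ip{G,Q}=\tfrac3{10}m(\la)\ge\tfrac92 .$$
Let $n\ge0$, $A\in\cC_0$ and $\beta_*\in\cB$, with $\beta_*=0$ if $n=0$. Replace $(\beta,w)$ by $(\beta+\nu k^{n-1}\beta_*,\,w+\nu k^nA)$. This is admissible because $\nu=\la^2\theta k^2$. We claim that $S(V)$, as a function of $(y,s)$, changes by an element of
\begin{equation}\label{var}
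\nu k^n\big(\beta_*'G-\pd_yLA\big)+\nu k^{n+1}\cC_2 .
\end{equation}
Indeed, $S(Q^\beta)$ changes by $\nu k^n\beta_*'G$ modulo $\nu k^{n+1}\cZ$. The other terms of \eqref{SV} have a factor $k^2$, and $\beta$ enters them only through $Q^\beta$ or $\beta\pd_y$. So the change of $\beta$ contributes an element of $\nu k^{n+1}\cC_2$ to them. By \eqref{rules} and $\theta+\la\mu=1$, the change of $w$ contributes $-\nu k^n\pd_yLA$ modulo $\nu k^{n+1}\cC_2$.

\emph{Step 2. The model problem.} Given $F=f+k^2\chi g(k^2y,s)\in\cC_2$, we find $\beta_*\in\cB$ and $A\in\cC_0$ such that $F+\beta_*'G-\pd_yLA\in k\cC_2$. First, let $A_1=\chi(y)\int_0^{k^2y}g(Y,s)\,dY$. Then $F-\pd_yLA_1\in f_1+k\cC_2$ for some $f_1\in\cZ$. Next, set
$$\beta_*'=-\frac{\ip{f_1,Q}}{\ip{G,Q}},\qquad g_1(s)=-\int(f_1+\beta_*'G)\,dy,\qquad f_2=f_1+\beta_*'G-g_1(L\chi)'.$$
Since $\int(L\chi)'=-1$ and $\int(L\chi)'Q=0$, we have $\int f_2\,dy=\int f_2Q\,dy=0$. Thus $\int_{-\infty}^yf_2$ belongs to $\cZ$ and is orthogonal to $Q'$, so it equals $LA_2$ with $A_2\in\cZ$. We take $A=A_1+g_1\chi+A_2$.

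\emph{Step 3. Iteration.} The function $U$ has the form \eqref{ans}, with $\alpha_0=\ell\chi(-s)$, $\beta_0=k\alpha_0'$ and
$$w_0\in\chi(y)\big(R-rQ(s)\big)+k^2\cZ .$$
This is trivial if $\ell=0$. Otherwise, $U-Q(x-\ell X_2)-rQ(s)-X_1(R-rQ(s))$ is smooth in $(X_1,X_2,k)$ and vanishes on the boundary of the square. It is $O(k^2)$, because $U=Q-\ell X_2Q'+O(k^2)$. So it belongs to $k^2\cZ$.

By the proof of Lemma \ref{lU}, $S(U)\in\nu\big(cQ'(y)Q(s)+k\cZ\big)$, with $c=2\la^{-2}$ if $\la>\frac12$ and $c=-\frac1{3(1-\la)}$ otherwise. We apply \eqref{var} with $n=0$ and $A=-c(Q+\frac12yQ')(y)\,Q(s)\in\cZ$. This gives $S(V)\in\nu k\cC_2$. Then we apply Steps 1 and 2 for $n=1,\dots,15$. The result is
\begin{equation}\label{fin}
\beta=\beta_0+\nu\beta_1,\qquad w=w_0+\nu\big(f+k\chi\,g_0(k^2y,s)\big),\qquad S(V)\in\nu k^{16}\cC_2,
\end{equation}
with $\beta_1\in\cB$, $f\in\cZ$ and $g_0\in\cP$. Since $k^2y=ks-\mu k^2t-k^2\alpha(s)$, we can write $g_0(k^2y,s)=g(k^2t,s)$ with $g\in\cP$.

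\emph{Step 4. Estimates.} Let $t\le k^{-3/2}$. Then $y=x-\alpha(k\mu t)+O(k^2|x|)$, $|\alpha(k\mu t)|\ls k^{1/2}$, and $k^2|y|\ls1+|s|$ for $y<0$. So the elements of $\cC_0$ are $O(e^{-(|s|+x_+)/3})$. As $|s|+x_+\ge k\mu|t_-|$, their $H^3$ norms are $O(k^{-1/2}e^{kt_-/4})$. This proves the first bound in \eqref{V1}, and \eqref{V2} for $V$ and $U$.

Let $V_\eta$ and $y_\eta$ be obtained by writing $\eta\in[0,\nu]$ instead of $\nu$ in the formulas \eqref{fin} for $\beta$ and $w$. Thus $V_0=U$ and $V_\nu=V$. We have $|\pd_\eta y_\eta|\ls k^{-1}(1+s_+)e^{s_-/3}$, so $\|\pd_\eta V_\eta\|_{H^1}\ls k^{-3/2}e^{kt_-/4}$. This proves the second bound in \eqref{V1}. Finally, for $t\ge0$ and $x<0$, the $\eta$-derivative of $V_\eta-\eta kg_0(k^2y_\eta,s)$ is $O(k^{-3/2}e^{-|x|/4})$, and so is its $x$-derivative. Integration in $\eta$ gives \eqref{V3}.
\end{proof}

\section{Preliminary results for stability of the 2-soliton structure}\label{s3}
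We use the norms
$$\|f\|_{H^j_a}=\|e^{ax}f\|_{H^j},\qquad|f|_a=\|J^{1/2}(e^{ax}f)\|_{L^2},\qquad\|f\|_{\rm loc}=\|e^{-|x|/4}f\|_{L^2},$$
and $L^2_a=H^0_a$. For fixed $\la>0$, and in the original frame, the equations below are ordinary differential equations in $H^1$ and in $H^1\cap H^j_a$, $j=1,2$. This gives the persistence of the weighted norms and justifies the energy computations.

\subsection{Energy and weighted estimates}
The first lemma is a simplified form of the argument of \cite[Section 3.1]{MMM}.

\begin{lemma}\label{lE}
There are $\delta_0,C_0>0$ such that the following holds. Let $v,V$ be functions on $[t_0,t_1]\times\R$ with $\inf_y\|V(t)-Q(\cdot-y)\|_{H^3}\le\delta_0$, $\|\pd_tV\|_{H^2}\le\omega\le1$, and
$$\mathcal R(t):=e^{C_0\omega(t-t_0)}\|(v-V)(t_0)\|_{H^1}+\int_{t_0}^te^{C_0\omega(t-t')}\big(\|S(v)\|_{H^1}+\|S(V)\|_{H^1}\big)dt'\le\delta_0 .$$
Then $\inf_y\|v(t,\cdot+y)-V(t)\|_{H^1}\ls\mathcal R(t)$ and $\|v(t)-V(t)\|_{H^1}\ls\mathcal R(t)+\int_{t_0}^t\mathcal R$.
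\end{lemma}
\begin{proof}
As long as $v$ is close to a translate of $V$, choose $\rho(t)$ so that $\ep=v(t,\cdot+\rho)-V$ is orthogonal to $JV_x$. Let $F=S(v)(\cdot+\rho)-S(V)$ and $M=-\ep_{xx}+\ep-2V\ep-\ep^2$. Then
$$J\ep_t=M_x+\rho'J(V+\ep)_x+F,$$
and the orthogonality gives $|\rho'|\ls\|\ep\|_{H^1}+\|F\|_{L^2}$. Consider
$$\mathcal F=\int\big(\tfrac12\ep_x^2+\tfrac12\ep^2-V\ep^2-\tfrac13\ep^3\big),\qquad n=\cN(v)-\cN(V)=\ip{\ep,JV}+\cN(\ep).$$
Since $J^{-1}\pd_x$ is skew-adjoint,
$$\mathcal F'=\ip{M,J^{-1}F}+\rho'\ip{\ep,JV_t-S(V)}-\int V_t\ep^2,\qquad n'=\ip{S(v),v}-\ip{S(V),V}.$$
By \eqref{coer}, $\mathcal G=\mathcal F+Cn^2\approx\|\ep\|_{H^1}^2$ for a large $C$. Thus
$$|\mathcal G'|\ls\omega\mathcal G+\mathcal G^{1/2}\big(\|S(v)\|_{H^1}+\|S(V)\|_{H^1}\big).$$
Gronwall's lemma and a continuity argument give $\|\ep\|_{H^1}\ls\mathcal R$. Integration of $\rho'$ gives the second estimate.
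\end{proof}

Next, we use the exponential weights of Pego and Weinstein \cite{PW} and Miller and Weinstein \cite{MW}, with constants independent of $\la$. We decrease $\delta_0$ if necessary.

\begin{lemma}\label{lF}
Let $0<a\le a_0:=\frac1{10}$, and let $\varpi(t)>0$ satisfy $\varpi(0)=1$, $\varpi'\le\frac34a\varpi$. Suppose that on an interval $[0,t_1)$
\begin{equation}\label{free}
Jf_t+\pd_x(f_{xx}-f+Wf)-\gamma_0(t)Jf_x=F_1+F_2,\qquad\|W\|_{L^\infty}+|\gamma_0|\le\delta_0a .
\end{equation}
Then
$$\sup_t\varpi|f|_a+a^{\frac12}\|\varpi f\|_{L^2_tH^1_a}\ls|f(0)|_a+\|\varpi F_1\|_{L^1_tL^2_a}+a^{-\frac12}\|\varpi F_2\|_{L^2_tH^{-1}_a}.$$
\end{lemma}
\begin{proof}
On the Fourier transform of $e^{ax}f$, the operator $\pd_x$ acts as $\zeta=i\xi-a$, and the free evolution has the symbol $\Omega(\zeta)=\zeta(1-\zeta^2)/(1-\la\zeta^2)$. For $|a|<1$,
\begin{equation}\label{sym}
-|1-\la\zeta^2|^2\re\Omega(\zeta)=a\big[(1-\la)(1-a^2+3\xi^2)+\la|1-\zeta^2|^2\big].
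\end{equation}
Also $1-a^2\le|1-\la\zeta^2|/(1+\la\xi^2)\le1+a^2$ for $0\le\la\le1$. For $0<a\le a_0$ it follows that $-(1+\la\xi^2)\re\Omega\ge\frac9{10}a(1+\xi^2)$. Hence
$$\frac12\frac d{dt}|f|_a^2\le-\big(\tfrac9{10}-C\delta_0\big)a\|f\|_{H^1_a}^2+C\|F_1\|_{L^2_a}|f|_a+C\|F_2\|_{H^{-1}_a}\|f\|_{H^1_a}.$$
We multiply by $\varpi^2$, use $|f|_a\le\|f\|_{H^1_a}$, and integrate.
\end{proof}

\begin{lemma}\label{lL}
There is $a_1\in(0,a_0]$ such that the following holds for $0<a\le a_1$ and $b=\frac34a$. Let $\ep\in L^\infty([0,\infty),L^2)$ satisfy $\ip{\ep,JQ}=\ip{\ep,JQ'}=0$ and
\begin{equation}\label{lin}
J\ep_t=\pd_x(L\ep-W\ep)+\gamma_0J\ep_x+\gamma_1JQ_p'+\gamma_2J\Lambda_p+F,
\end{equation}
where $p$ and the $\gamma_j$ depend on $t$, and $\|W\|_{L^\infty}+|\gamma_0|+|p-1|\le\delta_0a$. Then
$$|\gamma_1|+|\gamma_2|\ls\|\ep\|_{\rm loc}+\|F\|_{\rm loc},\qquad
\sup_te^{bt}|\ep|_a+\|e^{bt}\ep\|_{L^2_tH^1_a}\ls a^{-2}\big(|\ep(0)|_a+\|e^{bt}F\|_{L^1_tL^2_a}\big).$$
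\end{lemma}
\begin{proof}
The first bound follows by pairing \eqref{lin} with $Q$ and $Q'$. For the second, we subtract from $F$ a combination of $JQ_p'$ and $J\Lambda_p$, so that $F\perp Q,Q'$. Then $|\gamma_1|+|\gamma_2|\ls\|\ep\|_{\rm loc}$.

We split $\ep=\ep_1+\ep_2$ in the spirit of Mizumachi \cite{Mi2}. Here $\ep_1$ solves \eqref{free} with source $F$ and initial value $\ep(0)$. So $\ep_2(0)=0$, and $\ep_2$ solves \eqref{free} with source
$$F_2=-2\pd_x(Q\ep)+\gamma_1JQ_p'+\gamma_2J\Lambda_p,\qquad\|F_2\|_{H^{-1}_a}+\|F_2\|_{H^{-1}_{a_0}}\ls\|\ep\|_{\rm loc}.$$
Let $\varpi=e^{b(n-|t-n|)}$ and $X^2=\int_0^\infty\varpi^2\|\ep\|_{\rm loc}^2<\infty$. By Lemma \ref{lF}, $f=\varpi\ep_2$ satisfies $\|f\|_{L^2_tH^1_{a_0}}\ls X$. Extend $f$ and the $\gamma_j$ by zero to $t<0$. Then
\begin{multline*}
Jf_t-\pd_xLf-\varpi\gamma_1JQ'-\varpi\gamma_2J\Lambda=\frac{\varpi'}\varpi Jf-\pd_x(Wf)+\gamma_0Jf_x\\
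-2\varpi\pd_x(Q\ep_1)+\varpi\gamma_1J(Q_p'-Q')+\varpi\gamma_2J(\Lambda_p-\Lambda).
\end{multline*}
The right side is $O(aX+\|\varpi\ep_1\|_{L^2_tL^2_a})$ in $L^2_tH^{-2}_{a_0}$. Moreover $|\ip{f,JQ}|+|\ip{f,JQ'}|\ls\varpi\|\ep_1\|_{L^2_a}$. We take the Fourier transform in time and apply Lemma \ref{lR} of Appendix \ref{aB}. This gives
$$X\le\|f\|_{L^2_tL^2_{a_0}}+\|\varpi\ep_1\|_{L^2_tL^2_a}\ls aX+\|\varpi\ep_1\|_{L^2_tL^2_a}.$$
For $a_1$ small, the term $aX$ is absorbed. We bound $\ep_1$ by Lemma \ref{lF} and let $n\to\infty$. A last application of Lemma \ref{lF}, to $\ep$ with the sources $F$ and $F_2$, finishes the proof.
\end{proof}

\subsection{Dynamic stability in the interaction region}
We fix successively a large $K$, a small $k_0$ and a small $r_0$, all absolute. There are two cases:
\begin{itemize}
\item[(A)] $k\le k_0$. We set $T_0=Kk^{-1}\log(1/k)$.
\item[(B)] $k\ge k_0$ and $r\le r_0$. We set $T_0=0$. Here $1-\la\le\theta\ls r$, so $\ell=0$ and $I=0$. Constants may depend on $k_0$.
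\end{itemize}
Except in Section \ref{s34}, we now take $a=a_1k$ and $b=\frac34a$. Exponents written $k^{-C}$ do not depend on $K$.

\begin{proposition}\label{pI}
In case (A), $\|z(t)-V(t)\|_{H^1}\ls\nu k^{12}$ for $t\le k^{-3/2}$. In both cases, for $t\le T_0$,
\begin{equation}\label{I1}
\|z-U\|_{H^1}\ls\nu k^{-3/2}e^{kt_-/4},\qquad|z-U|_a+|\pd_x(z-U)|_a\ls\nu k^{-C}.
\end{equation}
\end{proposition}
\begin{proof}
Let $z_n$ solve $S(z_n)=0$ with $z_n(-n)=U(-n)$. In case (A) we apply Lemma \ref{lE} with $\omega=Ck^2$. Since $C_0\omega<k/8$, \eqref{V1} shows that the contribution of the initial data is exponentially small as $n\to\infty$. Up to this contribution, $\|z_n-V\|_{H^1}\ls\nu k^{12}e^{kt_-/4}$ on $[-n,k^{-3/2}]$. In case (B) we apply the lemma on $[-n,0]$ with $V=U$ and $\omega=Cr$, and get $\|z_n-U\|_{H^1}\ls re^{kt/4}$.

The function $h=z_n-U$ solves
$$Jh_t+\pd_x\big(h_{xx}-h+(z_n+U)h\big)=-S(U),\qquad h(-n)=0 .$$
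On $[-n,T_0]$ we have $z_n+U=Q(\cdot-y_1)+Q(\cdot-y_2)+W$, with $|y_j(t)|\le1$ and $\|W\|_{L^\infty}\le\delta_0a$. We treat the two localized potentials as a source $F_2$, with $\|F_2\|_{H^{-1}_a}\ls\|h\|_{L^2}$. Lemmas \ref{lU} and \ref{lF} give $\sup_t|h|_a+\|h\|_{L^2_tH^1_a}\ls\nu k^{-C}$ for large $n$. Next, $h_x$ solves \eqref{free} with $W=0$ and $\|F_2\|_{H^{-1}_a}\ls\|h\|_{H^1_a}+\|S(U)\|_{L^2_a}$. So it satisfies a bound of the same form.

A subsequence of $z_n$ converges locally uniformly, and weakly in $H^1$ at each time, to a solution with the same bounds. By Lemma \ref{lU} and the uniqueness in \eqref{in}, this solution is $z$.
\end{proof}

\subsection{Asymptotic stability of the large soliton}
\begin{proposition}\label{pL}
In both cases there are functions $p(t)$, $\rho(t)$ on $[T_0,\infty)$ with the following properties. Let
$$v=z-Q_p(\cdot-\rho)-I,\qquad\ep=(v-R)(t,\cdot+\rho),\qquad\gamma_1=\rho'-p+1,\qquad\gamma_2=-p'.$$
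Then $\ep\perp JQ,JQ'$, $|\rho(T_0)|\le1$, and
\begin{gather}
\|\ep\|_{H^1}+|p-1|+|\rho'|\ls rk^{-1/2},\qquad|p-1|+|\rho-\ell|\ls\nu k^{-C}(1+t),\label{L1}\\
\|\ep\|_{H^1_a}+|\gamma_1|+|\gamma_2|+\|S(v)\|_{L^2}\ls\nu k^{-C}e^{-b(t-T_0)},\label{L2}\\
\int_{T_0}^\infty e^{\frac a2(t-T_0)}\|S(v)(t,\cdot+\rho)\|_{H^1\cap L^2_a}\,dt\ls\nu k^{-C}.\label{L3}
\end{gather}
In particular $p(t)$ has a limit $p_1$, and $\rho(t)-(p_1-1)t$ converges.
\end{proposition}
\begin{proof}
Lemma \ref{lE} with $V=Q$ and $t_0\to-\infty$ gives $\inf_y\|z(t)-Q(\cdot-y)\|_{H^1}\ls rk^{-1/2}$ for all $t$. Let $B=R+I$. By Lemma \ref{lU}, for $t\ge T_0$,
$$\|B\|_{H^1}\ls rk^{-1/2},\qquad|\pd_x^jB|\ls\theta e^{-|s|}$$
(note that $x\le s$ when $s<0$). The implicit function theorem applied to $z-B$ defines $p$ and $\rho$, with $\|\ep\|_{H^1}+|p-1|\ls rk^{-1/2}$. By \eqref{I1}, $|\rho(T_0)|\le1$, and at time $T_0$
$$|p-1|+|\rho-\ell|+|\ep|_a+|\ep_x|_a\ls\nu k^{-C}.$$
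The function $\ep$ solves \eqref{lin} with $\gamma_0=\rho'$, $W=2(Q_p-Q)+2B(\cdot+\rho)+\ep$ and
$$F(t,\cdot-\rho)=-S(U)-2\pd_x\big[B\,\big(Q_p(\cdot-\rho)-Q(\cdot-\ell)\big)\big].$$
Pairing the equation with $Q'$ gives $|\rho'|\ls rk^{-1/2}$. Since $rk^{-1/2}\le r^{1/4}k$, Lemma \ref{lL} applies. Also $|\rho|\le1+t/100$.

Let $M=\sup_{t\ge T_0}\big(|p-1|+|\rho-\ell|/(1+t)\big)$, which is finite. The function $B$ is localized near $x=-\mu t$, and the two solitons in $F$ are centered in $|x|\le1+t/100$. So the mean value theorem gives
$$\|F\|_{H^1\cap H^1_a}\ls e^{-kt/4}\big(\nu+\theta M(1+t)\big).$$
Lemma \ref{lL} and integration of $\gamma_1,\gamma_2$ now yield $M\ls k^{-C}(\nu+\theta e^{-kT_0/5}M)$. The last term is absorbed, in case (A) because $K$ is large, and in case (B) because $\theta\ls r_0$. This proves \eqref{L1}, and bounds the norms in Lemma \ref{lL} by $C\nu k^{-C}$.

The derivative $\ep_x$ solves \eqref{free} with $W=0$ and $\|F_2\|_{H^{-1}_a}\ls\|\ep\|_{H^1_a}+\|F\|_{L^2_a}$. By Lemma \ref{lF}, $e^{b(t-T_0)}\ep$ is $O(\nu k^{-C})$ in $L^\infty_tH^1_a\cap L^2_tH^2_a$. Finally, since $S(R)=0$,
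$$S(v)(t,\cdot+\rho)=\gamma_1JQ_p'+\gamma_2J\Lambda_p+F-2\pd_x\big[(Q_p+I(\cdot+\rho))\ep\big].$$
The function $Q_p+I(\cdot+\rho)$ and its derivatives are $O(\min(1,e^{ax}))$, by Lemma \ref{lU}. This gives \eqref{L2} and \eqref{L3}.
\end{proof}

\subsection{Radiation from the small soliton}\label{s34}
In this subsection $\la$ is a free parameter, $a\in(0,a_1]$ is fixed, $b=\frac34a$, and constants may depend on $a$. Let $f_0=(Q^2)'-\frac{12}7Q'$, which is orthogonal to $Q$ and $Q'$.

\begin{proposition}\label{pS}
Let $\sigma$ be small and $0<\la,\delta\le\sigma$. Suppose that
$$\|v(0)-Q-\delta f_0\|_{H^1}+|v(0)-Q-\delta f_0|_a+\int_0^\infty e^{at}\|S(v)\|_{H^1\cap L^2_a}dt+\sup_{t\ge\sigma}\|S(v)\|_{L^2}\le\sigma\delta .$$
Then there are $p_2=1+O(\sigma\delta)$ and $x_2$ such that $\eta^+=v-Q_{p_2}(\cdot-(p_2-1)t-x_2)$ tends to $0$ in $H^1(x>-\frac23t)$, and for large $t$,
$$\|\eta^+\|_{L^2}^2=\big(\tfrac{16}{35}+O(\sigma)\big)\delta^2,\qquad\|\pd_x\eta^+\|_{L^2}^2=\big(\tfrac{256}{385}+O(\sigma)\big)\delta^2 .$$
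\end{proposition}
\begin{proof}
\emph{Step 1. Modulation.} Let $h=v-Q-\delta f_0$. Since $S(Q+\delta f_0)=O(\delta)$, Lemma \ref{lE} gives $\|h\|_{H^1}\ls\sigma\delta$ on $[0,\sigma]$. Lemma \ref{lF} with $W=2\delta f_0+h$ and $F_2=-2\pd_x(Qh)$ then gives $|h(\sigma)|_a\ls\sigma\delta$. Restarting at time $\sigma$, we may assume that $\|S(v)\|_{L^2}\ls\sigma\delta$ for all $t\ge0$.

By Lemma \ref{lE} with $V=Q$, we can write $v(t,\cdot+\rho)=Q_p+\eta$ with $\eta\perp JQ,JQ'$. The function $\eta$ solves \eqref{lin} with $W=2(Q_p-Q)+\eta$, $(\gamma_0,\gamma_1,\gamma_2)=(\rho',\rho'-p+1,-p')$ and $F=S(v)(\cdot+\rho)$. We have $\|\eta\|_{H^1}+|p-1|+|\rho'|\ls\delta$. At $t=0$, the quantities $p-1$, $\rho$ and $\eta-\delta f_0$ are $O(\sigma\delta)$.

\emph{Step 2. Comparison with the linearized KdV flow.} Let $\psi$ be the explicit solution of $\psi_t=\pd_xL\psi$ given by Claim \ref{cA}, and let $a'=a(1-a^2)>b$. Choose $l_1(t)$, $l_2(t)$ so that $\eta_0=\psi-l_1Q'-l_2\Lambda$ is orthogonal to $JQ$ and $JQ'$. Since $\ip{\psi,Q}=0$,
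$$|l_1|+|l_1'|\ls e^{-a't},\qquad|l_2|+|l_2'|\ls\la e^{-a't},\qquad\eta_0(0)=f_0+O(\la).$$
So $\eta-\delta\eta_0$ solves \eqref{lin}, with $\gamma_1+\delta l_1'$ in place of $\gamma_1$, and with $F$ modified by $O(\sigma\delta e^{-a't})$ in $L^2_a$. Lemma \ref{lL} gives
\begin{equation}\label{cmp}
|\eta-\delta\eta_0|_a\ls\sigma\delta e^{-bt},\qquad\int_0^\infty e^{bt/2}\big(|\gamma_1+\delta l_1'|+|\gamma_2|\big)dt\ls\sigma\delta .
\end{equation}
Hence $p=1+O(\sigma\delta)$, and the limits $p_2=\lim p$ and $x_2=\lim(\rho-(p_2-1)t)$ exist. Since $b>\frac23a$ and $\la>0$, the local convergence follows.

\emph{Step 3. The two norms.} The equation of $\eta$ gives
$$\frac d{dt}\cN(\eta)=-\int Q_p'\eta^2+\gamma_1\ip{J(Q_p'-Q'),\eta}+\gamma_2\ip{J\Lambda_p,\eta}+\ip{F,\eta}.$$
Likewise $\frac12\frac d{dt}\|\eta_0\|_{L^2}^2=-\int Q'\eta_0^2+O(\la e^{-2a't})$. By \eqref{cmp} and $\la\le\sigma$, we obtain $\|\eta\|_{L^2}^2=\delta^2\|\eta_0\|_{L^2}^2+O(\sigma\delta^2)$ for all $t$. By Claim \ref{cA}, $\|\eta_0\|_{L^2}^2\to\frac{16}{35}$.

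Since $Q$ is a critical point of $\cH+\cN$, we have $|\frac d{dt}(\cH+\cN)(v)|\ls\delta\|S(v)\|_{H^1}$ and
$$(\cH+\cN)(v)=(\cH+\cN)(Q)+\tfrac12\ip{L\eta,\eta}+O(\sigma\delta^2).$$
Thus $\ip{L\eta,\eta}=\delta^2\ip{Lf_0,f_0}+O(\sigma\delta^2)$ for all $t$. Now $\int Q\eta^2\to0$, and $\ip{Lf_0,f_0}=\frac{432}{385}=\frac{16}{35}+\frac{256}{385}$ by \eqref{A1}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s4}
We are in case (A). Set $\delta=\la^2k^3\Gamma(\la)=d\kappa_2^3$ and $T=2T_0$.

\medskip\emph{1. The profile behind the large soliton.}
\begin{claim}\label{cP}
For $0\le t\le k^{-3/2}$ there is $\ell_*=\ell+O(\la^2k)$ such that, in $H^1$ of the variable $\tilde x=s+\ell_*$,
$$Q(s+\ell)+\la^2k\,g(k^2t,s)=Q(\tilde x)+\delta f_0(\tilde x)+O\big(\la^2(k+k^2t)^4\big).$$
\end{claim}
\begin{proof}
Put $\vartheta=k^2t$ and $\ell_*=\ell+\la^2l$. The left side equals $Q(\tilde x)+\la^2\Phi(\tilde x)$, where
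$$\Phi=\la^{-2}\big(Q(\cdot-\la^2l)-Q\big)+k\,g(\vartheta,\cdot-\ell_*).$$
The implicit function theorem gives $l=l(k,\vartheta)=O(k)$ such that $\ip{\Phi,Q'}=0$. Then $\Phi$ is a smooth function of $(k,\vartheta)$ with values in $H^1$, and its derivatives are bounded uniformly in $\la$. Hence, uniformly in $\la$,
\begin{equation}\label{tay}
\Phi=\sum_{i+j\le3}k^i\vartheta^j\Phi_{ij}+O\big((k+\vartheta)^4\big),
\end{equation}
where the functions $\Phi_{ij}$ depend only on $\la$.

To identify them, fix $\la$, let $k\to0$, and take the time $t=k^{-51/50}+O(1)$ of \eqref{cite}. On $x<-t/4$, Proposition \ref{pI}, \eqref{V3} and Lemma \ref{lU} give $z/r=Q+\la^2\Phi+O(k^{10})$. On the same half-line, \eqref{cite} gives a second expression for $z/r$. The large soliton is negligible there, and both small profiles are negligible on $x>-t/4$. So for some $\xi\in\R$,
$$Q+\la^2\Phi=\big(Q+\delta(Q^2)'\big)(\cdot-\xi)+o(k^3)\quad\text{in }L^2(d\tilde x).$$
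Since $\Phi=O(k)$, we have $\xi\to0$. Pairing with $Q'$ gives $\xi=O(k^3)$, and then $\Phi=k^3\Gamma f_0+o(k^3)$. Here $\vartheta\sim k^{49/50}$. The exponents $i+\frac{49}{50}j$ in \eqref{tay} are distinct and at most $3$, and the remainder is $o(k^3)$. Therefore $\Phi_{30}=\Gamma f_0$, and all other $\Phi_{ij}$ vanish.
\end{proof}

\emph{2. Behavior at $T$.} Let $v$ be as in Proposition \ref{pL}. We claim that for $K$ large,
\begin{equation}\label{vT}
\|v(T)-R(T)-\nu k\,g(k^2T,s)\|_{H^1}+\|v(T)-R(T)\|_{H^1_a}\ls\nu k^{10}.
\end{equation}
By \eqref{L1}, $\rho(T)=O(1)$. So by \eqref{L2}, the second norm is $O(\nu k^{-C}e^{-3aT/8})$. On $x>-T/4$, it follows that $v-R$ is $O(\nu k^{-C}e^{-aT/8})=O(\nu k^{a_1K/4-C})$ in $H^1$. The term containing $g$ is also small there, because $s\ge K\log(1/k)$. On $x<-T/4$, we write
$$v-R=(z-V)+(V-U)-\big(Q_p(\cdot-\rho)-Q(\cdot-\ell)\big)$$
and use Proposition \ref{pI}, \eqref{V3} and \eqref{L1}. This proves \eqref{vT}.

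\medskip\emph{3. Behavior as $t\to+\infty$.} Take $\ell_*$ from Claim \ref{cP} at time $T$, and set
$$v(t,x)=r\,\tilde v(\tilde t,\tilde x),\qquad\tilde t=rk(t-T),\qquad\tilde x=s+\ell_* .$$
Since $r=\theta k^2$, we have $S(v)=r^2k\,\tilde S(\tilde v)$, where $\tilde S$ is the operator $S$ with $\la$ replaced by $\la k^2$. We check that Proposition \ref{pS} applies to $\tilde v$, with $\sigma=\sqrt k$ and the weight exponent $\tilde a=1/(10K)$.

By \eqref{vT} and Claim \ref{cP}, $\|\tilde v(0)-Q-\delta f_0\|_{H^1}\ls\delta k^{9/10}$. In the region $x<0$ we have $e^{\tilde a\tilde x}\ls e^{\tilde akT}=k^{-1/5}$. In the region $x>0$ we use the second bound in \eqref{vT}, together with $R/r-Q-\delta f_0=O(\la^2e^{-\tilde x})$ and $\tilde x\ge K\log(1/k)$. Thus the $H^1_{\tilde a}$ norm is $O(\delta k^{7/10})$.

Next, $e^{\tilde a(\tilde t+\tilde x)}\ls e^{3\tilde akt}(1+e^{a(x-\rho)})$ and $3\tilde ak\le a/2$. So \eqref{L3} gives
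$$\int_0^\infty e^{\tilde a\tilde t}\|\tilde S(\tilde v)\|_{H^1\cap L^2_{\tilde a}}d\tilde t\ls\la^2k^{-C}e^{3\tilde akT}e^{-aT_0/2}\ls\la^2k^{10}.$$
Finally, \eqref{L2} gives $\|\tilde S(\tilde v)\|_{L^2}\ls\la^2k^{10}r^{-1}e^{-3a_1\tilde t/(4r)}$, which is $O(\la^2k^9)$ for $\tilde t\ge\sigma$.

So Proposition \ref{pS} applies. Up to additive constants, $\tilde x=\kappa_2(x-c_2t)$ and $\tilde t=\kappa_2(c_2-1)t$ in the variables of \eqref{bbm}. Set $c_j^+=1+p_j(c_j-1)$. Since $\|I(t)\|_{H^1}\to0$, there are $x_1^+,x_2^+$ such that
$$w^+(t,x)=(c_2-1)\,\eta^+(\tilde t,\tilde x)+o(1)\quad\text{in }H^1 .$$
As $\kappa_2^2=(c_2-1)(1+O(k^2))$, this proves \eqref{t1} and \eqref{t3}.

\medskip\emph{4. The changes of speed.} Let $\Delta_j=N(\varphi_{c_j^+})-N(\varphi_{c_j})$. By \eqref{A2}, $E(\varphi_{c_j^+})-E(\varphi_{c_j})=\bar c_j\Delta_j$ for some $\bar c_j$ between $c_j$ and $c_j^+$. We know that $p_j=1+O(k)$. As in \cite[Section 4]{MMM}, the conservation laws and \eqref{t1} give
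$$\Delta_1+\Delta_2=-N(w^+)+o(1),\qquad(\bar c_1-\bar c_2)\Delta_1=\bar c_2N(w^+)-E(w^+)+o(1).$$
The cubic term in $E(w^+)$ is negligible, since $\|w^+\|_{L^\infty}\ls\delta(c_2-1)$. By \eqref{t3},
$$(c_1-1)\Delta_1\simeq\tfrac{216}{385}\,d^2(c_2-1)^{\frac{11}2}.$$
Hence $\Delta_1=O(r)N(w^+)$, and $-\Delta_2\simeq\frac8{35}d^2(c_2-1)^{9/2}$. Dividing by the derivative in \eqref{A2}, we obtain \eqref{t2}.\qed

\section{Proof of Theorem \ref{th2}}\label{s5}
The convergence of $v^+$ follows from Proposition \ref{pL}, because $b>a/2$.

In case (A), the first estimate in \eqref{t4} follows from \eqref{t2}. For the second, note that $\|w^+\|_{H^1}\approx\kappa_1\kappa_2^3\|\varphi_{c_2}\|_{H^1}$ is much smaller than $\|\varphi_{c_2}\|_{H^1}$. So the infimum may be restricted to $(c,y-c_2^+t)$ in a compact subset of $(1,\infty)\times\R$. By \eqref{t1}, it equals $\|w^+\|_{H^1}+o(1)$.

From now on we are in case (B). We must prove that $p_1-1\approx r^3$, and that the distance from $v(t)$ to the solitons is $\approx r$ for large $t$.

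\medskip\emph{1. Conservation laws.} By \eqref{I1}, the decomposition of Proposition \ref{pL} extends to $t\in\R$, with $\|\ep\|_{H^1}+|p-1|\ls re^{kt_-/4}$ and $|\rho|\ls r(1+t_+)$. We have
$$S(v)=(\gamma_1JQ_p'+\gamma_2J\Lambda_p)(\cdot-\rho)-2\pd_x\big(Q_p(\cdot-\rho)v\big),\qquad\|J^{-1}S(v)\|_{H^1}\ls re^{-b|t|}.$$
Since $\|v\|_{H^1}+1-\la\ls r$, it follows that
\begin{equation}\label{dNH}
r^{-2}\Big|\frac d{dt}\cN(v)\Big|+r^{-3}\Big|\frac d{dt}\cH(v)\Big|\ls e^{-b|t|}.
\end{equation}
Let $\cN_\infty$ and $\cH_\infty=O(r^3)$ be the limits at $+\infty$. Conservation of $\cN(z)$ and $\cH(z)$ gives
$$\cN(Q_{p_1})-\cN(Q)=\cN(Q_r)-\cN_\infty,\qquad\cH(Q_{p_1})-\cH(Q)=\cH(Q_r)-\cH_\infty .$$
At $p=1$ we have $\frac d{dp}\cH(Q_p)=-\frac3{10}m(\la)$. Hence
\begin{equation}\label{p1}
p_1-1=\big(\tfrac5{36}+O(r)\big)\big(\cH_\infty-\cH(Q_r)\big)=O(r^3),\qquad\cN_\infty=\cN(Q_r)+O(r^3).
\end{equation}
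It is enough to prove that
\begin{equation}\label{low}
p_1-1\gtrsim r^3 .
\end{equation}
Indeed, suppose that $\|v(t)-Q_{r'}(\cdot-y)\|_{H^1}\le\sigma r$ at a sufficiently large time, with $\sigma$ small. Then \eqref{p1} and \eqref{A2} give $r'/r=1+O(\sigma+r)$. Thus $\cH_\infty-\cH(Q_r)=O((\sigma+r)r^3)$, and \eqref{low} forces $\sigma\gtrsim1$. The upper bound for the distance follows from $\|v\|_{H^1}\ls r$.

\medskip\emph{2. A linear limit.} Consider a sequence of parameters with $r\to0$, along which $k$ converges; we still call the limit $k$. Then $\la\to1$ and $(1-\la)/r\to\varkappa=k^{-2}-1$. Let $q(x)=Q(kx)$. The functions $\ep/r$ are bounded in $H^1$, and their time derivatives are bounded in $L^2$. Along a subsequence they converge locally uniformly, and weakly in $H^1$ at each time, to a function $h$. Pairing \eqref{lin} with $Q$ and $Q'$ shows that the $\gamma_j/r$ converge pointwise, to limits $g_j$. With $\la=1$,
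\begin{equation}\label{lim}
Jh_t=\pd_xLh+g_1JQ'+g_2J\Lambda-2\pd_x\big(Q\,q(\cdot+t)\big),\quad h\perp JQ,JQ',\quad\|h\|_{H^1}\ls e^{kt_-/4}.
\end{equation}
At each time, $r^{-1}J^{-1}S(v)$ converges strongly in $H^1$ to
$$Z=g_1Q'+g_2\Lambda-2J^{-1}\pd_x\big[Q\,(h+q(\cdot+t))\big].$$
The unitary groups $e^{t\Omega(\pd_x)}$ converge strongly to $e^{t\pd_x}$. In Duhamel's formula for $(v-R)/r$, the quadratic terms are $O(re^{kt_-/4})$. By dominated convergence,
$$r^{-1}v(t,\cdot-t)\to q+\int_{-\infty}^tZ(t',\cdot-t')\,dt'\quad\text{in }H^1 .$$
Let $q^+=q+\int_\R Z(t,\cdot-t)\,dt$ and $\cH_*(f)=\int(\frac\varkappa2f_x^2-\frac13f^3)$. By \eqref{dNH} and \eqref{p1},
\begin{equation}\label{qp}
N(q^+)=N(q),\qquad\lim\frac{p_1-1}{r^3}=\frac5{36}\big(\cH_*(q^+)-\cH_*(q)\big).
\end{equation}

The translates of $q$ are the only minimizers of $\cH_*$ under the constraint $N=N(q)$. To see this, recall that in the sharp inequality $\int f^3\le C\|f\|_{L^2}^{5/2}\|f'\|_{L^2}^{1/2}$, the nonzero extremals are the functions $\alpha Q(\beta(\cdot-y))$ with $\alpha,\beta>0$ \cite{Na}. Minimizing over the two norms, we see that minimizers exist and have this form. The Euler--Lagrange equation then gives $\beta^2=\alpha/(\varkappa+\alpha)$. Along this curve $N=3\alpha^2\beta^{-1}(1+\beta^2/5)$ is strictly increasing in $\alpha$, so $\alpha=1$ and $\beta=k$.

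\medskip\emph{3. Proof of \eqref{low}.} If \eqref{low} fails for every choice of $r_0$, there is a sequence as above for which the limit in \eqref{qp} is nonpositive. Then $q^+=q(\cdot-y)$ for some $y$.

Take a second sequence, with $k=k_0$ and $\la\to1$, and denote its limits by $\bar q,\bar h,\bar Z,\bar q^+$. Let $\star$ be convolution in time. The function $Y=\bar q\star h-q\star\bar h$ solves \eqref{lim} without the last source term, and tends to $0$ in $H^1$ as $t\to-\infty$. Since $LQ'=0$ and $L\Lambda=-JQ\perp Y$, the quantity $\ip{LY,Y}$ is constant. So $Y=0$ by \eqref{coer}. It follows that $\bar q\star Z=q\star\bar Z$, and therefore
$$\bar q*q^+=q*\bar q^+ .$$
The Fourier transform of $Q$ is $6\pi\xi/\sinh(\pi\xi)$, which does not vanish. Hence $\bar q^+=\bar q(\cdot-y)$. By \eqref{qp}, $(p_1-1)/r^3\to0$ along the second sequence. But this sequence also belongs to case (A), where \eqref{t4} has been proved and gives $p_1-1\gtrsim k_0^5r^3$. This contradiction proves \eqref{low}.\qed

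\appendix
\section{Appendix -- Identities on $Q$ and $\varphi_c$}
Let $\phi=-Q'/Q=\tanh(x/2)$. Then $\phi'=Q/3$ and $\phi^2=1-\frac23Q$. Also $\int Q=6$ and $\int Q^{n+1}=\frac{3n}{2n+1}\int Q^n$. These relations give the scalar products used in Section \ref{s2}. With $(Q^2)''=4Q^2-\frac{10}3Q^3$, they also give
\begin{equation}\label{A1}
\|(Q^2)'\|_{L^2}^2=\tfrac{144}{35},\quad\|(Q^2)''\|_{L^2}^2=\tfrac{2304}{385},\quad2\int Q\big((Q^2)'\big)^2=\tfrac{3456}{385},\quad\ip{Lf_0,f_0}=\tfrac{432}{385}.
\end{equation}
We have $N(\varphi_c)=\frac35(c-1)^{3/2}c^{-1/2}(6c-1)$, and $\varphi_c$ is a critical point of $cN-E$. Hence
\begin{equation}\label{A2}
\frac d{dc}N(\varphi_c)=\frac3{10}\sqrt{c(c-1)}\;m\Big(\frac{c-1}c\Big),\qquad\frac d{dc}E(\varphi_c)=c\,\frac d{dc}N(\varphi_c).
\end{equation}
The next formula is an instance of the classical representation of solutions of the linearized KdV equation by squared eigenfunctions; see \cite{Sa}.

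\begin{claim}\label{cA}
Let $g_t+g_{xxx}-g_x=0$ with $g(0)=-Q/3$, and let $\psi=\pd_x(g_{xx}-2\phi g_x+\phi^2g)$. Then $\psi_t=\pd_xL\psi$, $\psi(0)=(Q^2)'-\frac43Q'$ and $\ip{\psi,Q}=0$. For $0<a\le a_0$ and $t\ge0$,
$$\|\psi(t)\|_{H^j_a}\le C_je^{-a(1-a^2)t},\qquad\lim_{t\to+\infty}\|\psi(t)\|_{L^2}^2=\tfrac{16}{35}.$$
\end{claim}
\begin{proof}
Let $\Psi=g_{xx}-2\phi g_x+\phi^2g$. Using $2Q=6\phi'$ and $\phi^2=1-2\phi'$, we find
$$\Psi_t-L\Psi_x=-6(\phi''+\phi\phi')g_{xx}-8(\phi'''-\phi'+3\phi'^2)g_x+2(L\phi'')g=0 .$$
Moreover $\Psi(0)=Q^2-\frac43Q$, and $\ip{\psi,Q}$ is constant because $LQ'=0$. The weighted decay follows from \eqref{sym} with $\la=0$. Since $|\phi+1|+|\phi'|\ls e^{ax}$, we have $\psi-\pd_x(1+\pd_x)^2g\to0$ in $L^2$. By Plancherel's theorem, $\|\pd_x(1+\pd_x)^2g\|_{L^2}^2=\frac19\|\pd_x(1-\pd_x^2)Q\|_{L^2}^2=\frac19\|(Q^2)'\|_{L^2}^2$.
\end{proof}

\section{Appendix -- A uniform resolvent estimate}\label{aB}
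The absence of embedded eigenvalues at every speed is due to Martel \cite{Ma}. Step 3 below adapts his virial argument for a dual variable, in a form which includes the endpoints $\la=0$ and $\la=1$.

\begin{lemma}\label{lR}
For all $\la\in[0,1]$, $\omega\in\R$, $\gamma_1,\gamma_2\in\mathbb C$ and $f\in L^2_{a_0}$,
$$\|f\|_{L^2_{a_0}}\ls\|i\omega Jf-\pd_xLf-\gamma_1JQ'-\gamma_2J\Lambda\|_{H^{-2}_{a_0}}+|\ip{f,JQ}|+|\ip{f,JQ'}| .$$
\end{lemma}
\begin{proof}
\emph{Step 1. Compactness.} Adding a combination of $Q'$ and $\Lambda$ to $f$ amounts to changing $\gamma_1,\gamma_2$. So we may assume that $f\perp JQ,JQ'$. Suppose that along a sequence $\|f_n\|_{L^2_{a_0}}=1$, while the right side tends to $0$. Pairing with $Q$ and $Q'$ shows that $\gamma_{2,n}\to0$ and that $\gamma_{1,n}$ is bounded. On $\re\zeta=-a_0$, the symbol
$$\Sigma_n(\zeta)=(1-\la_n\zeta^2)(i\omega_n-\Omega(\zeta))$$
satisfies $|\Sigma_n|\gtrsim1+\xi^2$, by the proof of Lemma \ref{lF}. Thus in $L^2_{a_0}$,
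$$f_n=\Sigma_n(\pd_x)^{-1}G_n+o(1),\qquad G_n=-2\pd_x(Qf_n)+\gamma_{1,n}JQ'.$$
The first term is bounded in $H^1_{a_0}$. So along a subsequence $Qf_n$ converges in $L^2_{a_0}$, and $G_n$ converges in $H^{-1}_{a_0}$. If $|\omega_n|\to\infty$, dominated convergence gives $f_n\to0$, which is false. Otherwise a subsequence converges strongly to some $f\ne0$, and for the limiting parameters
$$i\omega Jf=\pd_xLf+\gamma_1JQ',\qquad f\perp JQ,JQ'.$$
If $\omega=0$, then $Lf=-\gamma_1JQ$, so $f\in\gamma_1\Lambda+\mathbb CQ'$, and the orthogonality gives $f=0$. If $\omega\ne0$, then $g=f-\gamma_1Q'/(i\omega)$ solves $i\omega Jg=(Lg)'$. It remains to show that $g=0$, since this again gives $f=0$.

\emph{Step 2. Decay of $g$.} The characteristic equation at infinity is $\zeta(1-\zeta^2)=i\omega(1-\la\zeta^2)$. The function $\xi(1+\xi^2)/(1+\la\xi^2)$ has a positive derivative, so there is exactly one imaginary root $i\xi$, and it is simple. By \eqref{sym}, the other roots satisfy $|\re\zeta|\ge1$. Since $Q=O(e^{-|x|})$ and $g\in L^2_{a_0}$, asymptotic integration gives, together with derivatives,
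$$g=O(e^{-\frac9{10}x})\ \text{ at }+\infty,\qquad g=Ae^{i\xi x}+O(e^{\frac9{10}x})\ \text{ at }-\infty .$$
Let $w=Lg+i\omega\la g'$. Then $w'=i\omega g$ and $Jw=Lg$. Computing $\re(\bar w'Jw)$ in two ways shows that $|w|^2-\la|w'|^2+2\omega\im(\bar gg')$ is constant. Its limit at $+\infty$ is $0$, and its limit at $-\infty$ is
$$|A|^2\,\frac\omega\xi\cdot\frac{1+(3-\la)\xi^2+\la\xi^4}{1+\la\xi^2}.$$
Hence $A=0$, and $w$ and its derivatives are $O(e^{-\frac9{10}|x|})$.

\emph{Step 3. Virial identity.} Let $j=JQ=Q(1-\la+\la Q)$ and $\varrho=1/(Qj)$. For a real function $w$ with the above decay, set $h=Qw'-Q'w$. Then
$$\Big(\frac{Jw}j\Big)'=\frac h{Q^2}-\la(\varrho h')',\qquad Q'Lw'=\big(\phi h'+(1-Q)h\big)',\qquad\frac{\varrho'}\varrho=\phi\Big(2+\frac{\la Q^2}j\Big).$$
We integrate by parts, which is allowed because $h=O(e^{-\frac{19}{10}|x|})$ and $\varrho=O(e^{3|x|})$. The result is
$$2\int\frac{Q'}j\,(Jw)(Lw')=\int\frac{h^2}Q+\la\int\varrho\Big(\frac Q3+\frac{\la Q^2\phi^2}j\Big)(h')^2+\la\int\Big(\frac\phi j\Big)'h^2 .$$
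All three weights are positive. The function $w$ of Step 2 satisfies $Lw'=i\omega Jw$, so $\re(\overline{Jw}\,Lw')=0$. Adding the identities for its real and imaginary parts, we get $h=0$. So $w$ is a multiple of $Q$. Then $i\omega Jw=Lw'=0$, and thus $w=0$ and $g=0$.
\end{proof}

\end{document}
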